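# Uniform fillers are unique thin fillers: a short constructive proof of Swan's factorisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan constructed an algebraic weak factorisation system on 01-substitution sets whose algebras are the maps equipped with a uniform Kan filling operation. We give a short constructive proof. We record a filling operation by marking its values as *thin*, so that every box has exactly one thin filler. One ω-chain then gives a factorisation with a unique lifting property. The monad, the comonad, the distributive law, the description of the algebras and algebraic freeness all follow from this uniqueness.

## 1. Introduction

The category $\mathbf{01Sub}$ of 01-substitution sets is Pitts's nominal presentation [16] of the cubical sets of Bezem, Coquand and Huber [3]. We prove the main theorem of Swan [17]. The definitions are recalled in §2 and §5. We work in CZF, without countable or dependent choice.

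**Theorem A (Swan).** *There is an algebraic weak factorisation system (awfs) $(L,R)$ on $\mathbf{01Sub}$ with the following properties.*

1. *The category of $R$-algebras is isomorphic, over the arrow category, to the category of maps equipped with a Kan filling operation.*
2. *The awfs is algebraically free on the diagram of open box inclusions.*
3. *For a map $f$ the following are equivalent: (i) $f$ admits a Kan filling operation; (ii) $f$ admits an $R$-algebra structure; (iii) $f$ admits an algebra structure for $R$ as a pointed endofunctor; (iv) $f$ is a retract of a map satisfying (ii).*

Most of the argument does not mention cubes. It proves the finitary case of Garner's small object argument [10]. Call an object $U$ of $\mathcal C$ *ω-small* if $\mathcal C(U,-)$ preserves colimits of ω-chains.

**Theorem B (Garner).** *Let $\mathcal C$ be a locally small category with chosen small colimits. Let $\mathcal J\to\mathcal C^{\to}$ be a small diagram of arrows with ω-small domains. Then there is an awfs on $\mathcal C$ that is algebraically free on $\mathcal J$.*

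### Previous proofs

Swan builds the factorisation from five kinds of terms, two of which bind a name. He defines substitution by cases, checks its axioms and constructs a rank function. He then defines the structure maps and verifies their laws by separate inductions on rank.

The shortest previous route I know uses Bourke and Garner's simplification [5] of Garner's argument. Besides translating boxes into lifting problems, it has four steps:

1. Present lifting operations as algebras for a pointed endofunctor, built from a density comonad and a pushout.
2. Construct the free-algebra sequence of that endofunctor and prove that it converges [14].
3. Apply Beck's monadicity theorem.
4. Compose lifting operations to form a double category, and obtain the comonad and distributive law from a recognition theorem [4, 5].

Constructive versions of Garner's argument are due to Henry [12], Hilhorst and North [13], Cavallo and Sattler [8], van den Berg, Bourke and Seip [2], and van den Berg [1]. The last three rest on free-algebra constructions and the recognition theorem, and they cover more general situations than Theorem B.

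### What is new

The contribution is the proof. It uses none of the four steps above, and no terms, binders or ranks. It constructs one factorisation with a *unique* lifting property (Proposition 2). After that there is no further induction, and each axiom holds because its two sides solve the same lifting problem. The same argument handles the monad and the comonad. No theorem about monads or factorisation systems is assumed.

Several ingredients are old. Unique thin fillers come from the T-complexes of Dakin [9] and Brown and Higgins [7], whose other axioms we drop. The chain in Proposition 2 is a form of the classical construction of orthogonal factorisations [6, 14], carried out on marked objects. The verification of the laws is modelled on the fact that an orthogonal factorisation system is an awfs [11]. I have not seen these ideas combined to prove either theorem.

## 2. Definitions

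A *square* $(h,k):f\to g$ is a pair of maps with $gh=kf$. A *filler* of it is a map $d$ with $df=h$ and $gd=k$.

An *awfs* has a functorial factorisation
$$X\xrightarrow{\,Lf\,}Kf\xrightarrow{\,Rf\,}Y$$
of each $f:X\to Y$, and natural maps $\delta_f:Kf\to KLf$ and $\mu_f:KRf\to Kf$. It is required that:

- $L$ is a comonad with counit $(1,Rf)$ and comultiplication $(1,\delta_f)$;
- $R$ is a monad with unit $(Lf,1)$ and multiplication $(\mu_f,1)$;
- $(\delta_f,\mu_f):LRf\to RLf$ is a distributive law.

Swan omits the last condition, but we prove it too. All the axioms are written out in §4.1.

An *$R$-algebra* structure on $f$ is a filler $p$ of $(1,Rf):Lf\to f$ such that $p\mu_f=pK(p,1)$. Dropping this equation gives an algebra for the pointed endofunctor. A morphism $(f,p)\to(g,q)$ is a square $(h,k)$ with $hp=qK(h,k)$. Dually, an *$L$-coalgebra* structure on $f$ is a filler $s$ of $(Lf,1):f\to Rf$ such that $\delta_fs=K(1,s)s$.

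Fix $\mathcal C$ and $\mathcal J$ as in Theorem B. Write $j:U_j\to V_j$ for the arrow named by an object $j$ of $\mathcal J$. Write $(U_\alpha,V_\alpha)$ for the square named by a morphism $\alpha:j'\to j$.

A *lifting operation* on $f$ assigns a filler $\varphi_j(u,v)$ to each square $(u,v):j\to f$, naturally in $j$:
$$\varphi_j(u,v)\,V_\alpha=\varphi_{j'}(uU_\alpha,vV_\alpha).$$
Maps with lifting operations form a category $\mathcal J^\pitchfork$. Its morphisms $(f,\varphi)\to(g,\psi)$ are the squares $(h,k)$ with $h\varphi_j(u,v)=\psi_j(hu,kv)$.

An awfs is *algebraically free* on $\mathcal J$ [10, Definition 3.9] if there are coalgebra structures $s_j$ on the arrows $j$, natural in $j$, for which the functor
$$\Phi:R\text{-Alg}\to\mathcal J^\pitchfork,\qquad (f,p)\mapsto(f,\varphi^p),\qquad \varphi^p_j(u,v)=p\,K(u,v)\,s_j$$
is an isomorphism.

## 3. The factorisation

A *marking* of an object $M$ specifies, for each $j$, a set of maps $V_j\to M$ called *$j$-thin*. The only axiom is that if $t$ is $j$-thin and $\alpha:j'\to j$, then $tV_\alpha$ is $j'$-thin. We say "thin" when $j$ is clear. A map between marked objects is *marked* if composition with it preserves $j$-thin maps for every $j$.

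A *thin fibration* is a map $g:Z\to W$ with a marking of $Z$ such that every square $j\to g$ has exactly one $j$-thin filler. No marking of $W$ is involved.

**Lemma 1.** *Lifting operations on $g$ correspond bijectively to markings that make $g$ a thin fibration. A square $(h,k)$ preserves lifting operations if and only if $h$ is marked.*

*Proof.* Given $\varphi$, call the values of $\varphi_j$ the $j$-thin maps. Naturality makes this a marking. A map $t$ fills only the square $(tj,gt)$, so each square has exactly one thin filler.

Conversely, given a thin fibration, let $\varphi_j(u,v)$ be the thin filler of $(u,v)$. This is natural, since $\varphi_j(u,v)V_\alpha$ is a thin filler of $(uU_\alpha,vV_\alpha)$. Every thin $t$ equals $\varphi_j(tj,gt)$, so the two constructions are inverse.

Finally, $h\varphi_j(u,v)$ fills $(hu,kv)$. It is therefore the chosen filler of that square exactly when it is thin. ∎

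**Proposition 2.** *For every $f:X\to Y$ one can construct a marked object $Kf$ and a factorisation $f=Rf\cdot Lf$ through it such that:*

*(a) $Rf$ is a thin fibration;*

*(b) for every thin fibration $g$, every square $Lf\to g$ has exactly one marked filler.*

*Proof.* **One step.** Let $M$ be marked and let $m:M\to Y$. We attach a filler for each square and identify it with any thin filler that the square already has.

Precisely, let $M'$ be the universal object with a map $e:M\to M'$ and a map $c_\beta:V_j\to M'$ for each $j$ and each square $\beta=(u,v):j\to m$, subject to
$$c_\beta\,j=eu,\qquad\qquad c_{(tj,\,mt)}=et\quad\text{for every $j$-thin }t:V_j\to M.\tag{1}$$
This is a coequaliser of two maps between coproducts. Mark $M'$ by declaring $c_\beta V_\alpha$ to be $j'$-thin for each $\alpha:j'\to j$. The second relation shows that $e$ is marked. The equations $m'e=m$ and $m'c_\beta=v$ respect (1), so they define $m':M'\to Y$.

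We claim:

> $(*)$ If $g$ is a thin fibration and $(h,k):e\to g$ is a square with $h$ marked, then this square has exactly one marked filler.

A marked filler $d$ must satisfy $de=h$ and $dc_\beta=d_\beta$, where $d_\beta$ is the thin filler of $(hu,kc_\beta):j\to g$. These prescriptions respect (1). Indeed $d_\beta j=hu$. And if $\beta=(tj,mt)$ with $t$ thin, then $ht$ is a thin filler of $(htj,ket)=(htj,kc_\beta)$, so $d_\beta=ht$. Hence they define a map $d$. We have $gd=k$, since this holds after composing with $e$ and with each $c_\beta$. The map $d$ is marked because each $d_\beta V_\alpha$ is thin. This proves $(*)$.

**Iteration.** Let $M_0=X$ with no thin maps, and let $m_0=f$. Put $M_{n+1}=M_n'$ and $m_{n+1}=m_n'$, with connecting maps $e_n$. Let $Kf$ be the colimit, with coprojections $i_n$. Its thin maps are the maps $i_nt$ with $t$ thin in $M_n$. Define $Lf=i_0$ and $Rf\cdot i_n=m_n$.

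**Proof of (a).** Let $(u,v):j\to Rf$. By smallness, $u=i_nu'$ for some $n$ and $u'$. Then $(u',v)$ is a square $j\to m_n$, and $i_{n+1}c_{(u',v)}$ is a thin filler of $(u,v)$.

Any two thin fillers of $(u,v)$ have the form $i_nt$ and $i_nt'$, with $t,t'$ thin in a common $M_n$. By smallness we may increase $n$ until $tj=t'j$. Also $m_nt=v=m_nt'$. Now (1) gives $e_nt=e_nt'$, so the two fillers are equal.

**Proof of (b).** A marked filler of $(h,k):Lf\to g$ is the same as a sequence of marked maps $d_n$ out of $M_n$ with
$$d_0=h,\qquad d_{n+1}e_n=d_n,\qquad gd_n=ki_n.$$
The map $h$ is marked because $M_0$ has no thin maps. By $(*)$ there is exactly one such sequence. ∎

## 4. Proof of Theorem B

From here on we use only Lemma 1 and the statement of Proposition 2.

### 4.1 The awfs

Define the *boundary* of a map $d:Kf\to Kg$ to be the square $(d\cdot Lf,\;Rg\cdot d):Lf\to Rg$. Proposition 2 gives:

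> *Every square $Lf\to Rg$ is the boundary of exactly one marked map $Kf\to Kg$.*

We may therefore define marked maps $K(h,k)$, for $(h,k):f\to g$, and $\delta_f$, $\mu_f$ by prescribing their boundaries:
$$
\begin{aligned}
K(h,k)\cdot Lf&=Lg\cdot h, &\qquad Rg\cdot K(h,k)&=k\cdot Rf,\\
\delta_f\cdot Lf&=LLf, & RLf\cdot\delta_f&=1,\\
\mu_f\cdot LRf&=1, & Rf\cdot\mu_f&=RRf.
\end{aligned}\tag{2}
$$
These equations include one counit law and one unit law. The table lists all the remaining axioms, with $(h',k'):g\to g'$ a second square. In each row both sides are marked, and by (2) both have the boundary shown. So they are equal.

| Axiom | Equation | Common boundary |
|---|---|---|
| identities | $K(1,1)=1$ | $(Lf,\ Rf)$ |
| composition | $K(h',k')K(h,k)=K(h'h,k'k)$ | $(Lg'\cdot h'h,\ k'k\cdot Rf)$ |
| $\delta$ natural | $\delta_gK(h,k)=K(h,K(h,k))\,\delta_f$ | $(LLg\cdot h,\ K(h,k))$ |
| $\mu$ natural | $K(h,k)\,\mu_f=\mu_gK(K(h,k),k)$ | $(K(h,k),\ k\cdot RRf)$ |
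| counit | $K(1,Rf)\,\delta_f=1$ | $(Lf,\ Rf)$ |
| unit | $\mu_fK(Lf,1)=1$ | $(Lf,\ Rf)$ |
| coassociativity | $\delta_{Lf}\,\delta_f=K(1,\delta_f)\,\delta_f$ | $(LLLf,\ \delta_f)$ |
| associativity | $\mu_f\,\mu_{Rf}=\mu_fK(\mu_f,1)$ | $(\mu_f,\ RRRf)$ |
| distributivity | $\delta_f\,\mu_f=\mu_{Lf}K(\delta_f,\mu_f)\,\delta_{Rf}$ | $(\delta_f,\ \mu_f)$ |

The longest computation is for the right side $d$ of the last row:
$$d\cdot LRf=\mu_{Lf}\cdot K(\delta_f,\mu_f)\cdot LLRf=\mu_{Lf}\cdot LRLf\cdot\delta_f=\delta_f,$$
$$RLf\cdot d=RRLf\cdot K(\delta_f,\mu_f)\cdot\delta_{Rf}=\mu_f\cdot RLRf\cdot\delta_{Rf}=\mu_f.$$
Thus $(L,R)$ is an awfs.

### 4.2 The generators are coalgebras

Let $s_j:V_j\to Kj$ be the thin filler of $(Lj,1):j\to Rj$. Both $\delta_js_j$ and $K(1,s_j)s_j$ are thin fillers of $(LLj,s_j):j\to RLj$. Hence they agree, and $s_j$ is a coalgebra structure.

For $\alpha:j'\to j$, both $s_jV_\alpha$ and $K(U_\alpha,V_\alpha)s_{j'}$ are thin fillers of $(Lj\cdot U_\alpha,V_\alpha):j'\to Rj$. Hence $s_j$ is natural in $j$, and the functor $\Phi$ of §2 is defined.

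### 4.3 The functor Φ is an isomorphism

*Surjective on objects.* Let $\varphi$ be a lifting operation on $f$, and regard $f$ as a thin fibration. Let $p$ be the marked filler of $(1,Rf):Lf\to f$. Both $p\mu_f$ and $pK(p,1)$ are marked fillers of $(p,RRf):LRf\to f$, so $p$ is an algebra structure. The map $pK(u,v)s_j$ is a thin filler of $(u,v)$, so $\varphi^p=\varphi$.

*Injective on objects.* Let $p$ be any algebra structure on $f:X\to Y$, and mark $X$ using $\varphi^p$. We show that $p$ is marked. Let $t:V_j\to Kf$ be thin, and put $(u,v)=(tj,Rf\cdot t)$. Both $t$ and $\mu_fK(u,v)s_j$ are thin fillers of $(u,v):j\to Rf$. Therefore
$$pt=p\,\mu_fK(u,v)s_j=p\,K(p,1)K(u,v)s_j=\varphi^p_j(pu,v),$$
which is thin. So $p$ is the unique marked filler of $(1,Rf)$, and is determined by $\varphi^p$.

*Fully faithful.* The functor $\Phi$ does not change underlying squares, so it is faithful. Let $(h,k):(f,\varphi^p)\to(g,\varphi^q)$ be a morphism. Then $h$ is marked by Lemma 1, and we have just seen that $p$ and $q$ are marked. So $hp$ and $qK(h,k)$ are marked fillers of $(h,k\cdot Rf):Lf\to g$, and are equal.

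This proves Theorem B. ∎

## 5. Proof of Theorem A

It remains to translate open boxes into lifting problems. This is the Yoneda lemma in nominal notation (compare [16] and [17, §5]). Any proof of Theorem A(2) needs such a translation. We give it in full, without using least supports.

### 5.1 Definitions

Let $\mathbb A$ be a set of names with decidable equality, such that every finite subset omits some name. Suppose the finite permutations of $\mathbb A$ act on a set. A set $S\subseteq\mathbb A$ *supports* an element $x$ if every permutation fixing $S$ pointwise fixes $x$. In a *nominal set*, every element has a finite support. Write $a\mathbin\#x$ if some finite support of $x$ omits $a$.

We use two elementary facts [15, Chapters 1–2], whose usual proofs are constructive. The intersection of two finite supports is a support. An injection between finite sets of names extends to a finite permutation.

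A *01-substitution set* is a nominal set with an equivariant operation $x(a{:=}i)$, for $a\in\mathbb A$ and $i\in2$, such that:

- (S1) $a\mathbin\#x(a{:=}i)$;
- (S2) if $a\mathbin\#x$, then $x(a{:=}i)=x$;
- (S3) substitutions for distinct names commute.

Morphisms preserve permutations and substitutions. By (S1) and intersection of supports, if a finite set $S$ supports $x$, then $S\setminus\{a\}$ supports $x(a{:=}i)$.

Let $A\subseteq\mathbb A$ be finite, $a\in A$ and $\varepsilon\in2$. Put $F=(A\times2)\setminus\{(a,\varepsilon)\}$. An *$\varepsilon$-open $(A,a)$-box* over $f:X\to Y$ is a pair $\beta=(u,y)$, with $u:F\to X$ and $y\in Y$, such that $b\mathbin\#u(b,i)$, $f(u(b,i))=y(b{:=}i)$, and
$$u(b,i)(b'{:=}i')=u(b',i')(b{:=}i)\qquad\text{for }b\ne b'.\tag{3}$$
A *filler* of $\beta$ is an $x\in X$ with $f(x)=y$ and $x(b{:=}i)=u(b,i)$ for all $(b,i)\in F$. We say that $S$ *supports* $\beta$ if it contains $A$ and supports $y$ and every $u(b,i)$.

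Permutations act on boxes by renaming all the data, including $A$ and $a$. Substitutions for names outside $A$ act on $y$ and on each $u(b,i)$. A *Kan filling operation* assigns a filler to every box, for both values of $\varepsilon$, so that
$$\operatorname{fill}(\pi\cdot\beta)=\pi\cdot\operatorname{fill}(\beta),\qquad \operatorname{fill}(\beta(c{:=}i))=\operatorname{fill}(\beta)(c{:=}i)\quad(c\notin A).\tag{4}$$
Morphisms between maps with such operations are the squares preserving the chosen fillers.

### 5.2 Colimits and cubes

**Lemma 3.** *$\mathbf{01Sub}$ has small colimits, computed on underlying sets.*

*Proof.* Permutations and substitutions are unary operations, so they pass to the colimit of the underlying sets. Every axiom except (S2) is inherited from representatives. Suppose $a\mathbin\#z$, where $z$ is represented by $x$. Take $b$ outside a finite support of $x$ and outside a finite support of $z$ that omits $a$. Then $(a\ b)\cdot x$ also represents $z$, and $a\mathbin\#(a\ b)\cdot x$. Apply (S2) to this representative. ∎

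For a finite set $S$, let $\square_S$ be the set of functions $s:S\to\mathbb A\sqcup2$ that are injective on $s^{-1}(\mathbb A)$. Permutations and substitutions act on the values of $s$. When $S\subseteq\mathbb A$, write $1_S\in\square_S$ for the inclusion. If $S$ supports $x$, define
$$x[s]=\pi\cdot\bigl(x(b_1{:=}s(b_1))\cdots(b_n{:=}s(b_n))\bigr),\tag{5}$$
where $b_1,\dots,b_n$ list $s^{-1}(2)$, and $\pi$ agrees with $s$ on $s^{-1}(\mathbb A)$.

**Lemma 4.** *For finite $S\subseteq\mathbb A$, evaluation at $1_S$ is a bijection from morphisms $\square_S\to X$ to elements of $X$ supported by $S$. Its inverse sends $x$ to $s\mapsto x[s]$.*

*Proof.* Let $x'$ be the element to which $\pi$ is applied in (5). By (S3) it does not depend on the order of the substitutions. It is supported by $s^{-1}(\mathbb A)$, so the choice of $\pi$ does not matter either. It follows that $s\mapsto x[s]$ is well defined and equivariant.

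If a name $c$ equals $s(b)$, then $x[s](c{:=}i)=\pi\cdot(x'(b{:=}i))=x[s(c{:=}i)]$. If $c$ is not a value of $s$, then $(c{:=}i)$ fixes both $s$ and $x[s]$. So we have a morphism, and it sends $1_S$ to $x$. It is the only one, because $s=1_S[s]$ and morphisms commute with (5). Finally, $S$ supports $1_S$ and hence its image under any morphism. ∎

### 5.3 Boxes are lifting problems

Swan's diagram $\mathcal J$ has objects $j=(\varepsilon,A,a,B)$, where $\varepsilon,A,a$ are as above and $B\subseteq\mathbb A$ is finite. The arrow $j$ is the inclusion
$$U_j=\{s\mid s(b)=i\text{ for some }(b,i)\in F\}\ \subseteq\ V_j=\square_{A\sqcup B}.$$
(Swan writes $V_j$ as the separated product $\square_A*\square_B$.) A morphism $j'\to j$ requires $\varepsilon'=\varepsilon$. It consists of a bijection $A\to A'$ sending $a$ to $a'$, and a function $B\to B'\sqcup2$ that is injective on the preimage of $B'$. It acts on cubes by precomposition, leaving $0$ and $1$ fixed.

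By renaming $B$, every object is isomorphic to one with $A\cap B=\emptyset$. A lifting operation on the full subcategory of these objects extends uniquely to $\mathcal J$: transport it along any isomorphism, the result being independent of the isomorphism by naturality. So we consider only these objects, and put $S=A\cup B$.

**Lemma 5.** *Squares $j\to f$ correspond to $\varepsilon$-open $(A,a)$-boxes over $f$ supported by $S$. Fillers of a square correspond to fillers of its box supported by $S$. Moreover, $U_j$ is ω-small.*

*Proof.* The object $U_j$ is the union of the faces $\{s\mid s(b)=i\}\cong\square_{S\setminus\{b\}}$ for $(b,i)\in F$. Opposite faces are disjoint. For $b\ne b'$, the faces $(b,i)$ and $(b',i')$ meet in the copy of $\square_{S\setminus\{b,b'\}}$ generated by $1_S(b{:=}i)(b'{:=}i')$.

By Lemma 4, a morphism $U_j\to X$ is therefore a family of elements $u(b,i)$, supported by $S\setminus\{b\}$ and satisfying (3). Applying Lemma 4 also to maps $V_j\to Y$ and $V_j\to X$ gives the first two claims.

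Now let $X$ be the colimit of an ω-chain. An element of $X$ supported by a finite set $T$ has a representative supported by $T$. To see this, take any representative, with finite support $C$, and substitute $0$ for the names in $C\setminus T$. By (S2), this does not change its image in $X$.

So the finitely many elements $u(b,i)$ lift, with the required supports, to a common stage. The finitely many equations (3) hold at some later stage. Likewise, two such families that agree in $X$ agree at some stage. Hence $U_j$ is ω-small. ∎

**Lemma 6.** *$\mathcal J^\pitchfork$ is isomorphic, over the arrow category, to the category of maps with a Kan filling operation.*

*Proof.* By Lemma 5, a lifting operation assigns to each box $\beta$ and each finite $S$ supporting $\beta$ a filler $\varphi_S(\beta)$ supported by $S$, subject to naturality.

A morphism $j'\to j$ amounts to an element $s\in\square_S$ with values in $S'\sqcup2$ that maps $A$ bijectively onto $A'$ and $a$ to $a'$. It sends $1_{S'}$ to $s$. Precomposition with it therefore sends a filler $x$ to $x[s]$, and a box $\beta$ to the box $\beta[s]$ given by the same formula (5). That formula makes sense for $\beta$ because the substituted names lie outside $A$. So naturality says
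$$\varphi_{S'}(\beta[s])=\varphi_S(\beta)[s].\tag{6}$$

Suppose (6) holds. Taking $S\subseteq S'$ and $s=1_S$ gives $\varphi_{S'}(\beta)=\varphi_S(\beta)$. Comparing any two supports with their union shows that $\operatorname{fill}(\beta)=\varphi_S(\beta)$ is independent of $S$. Taking $s=\pi|_S$ gives the first equation of (4). Enlarging $S$ to contain $c$ and taking $s=1_S(c{:=}i)$ gives the second.

Conversely, given a Kan filling operation, put $\varphi_S(\beta)=\operatorname{fill}(\beta)$. This is supported by $S$, by the first equation of (4). Equations (4) and (5) give (6).

The two constructions are inverse. They select the same fillers, so the same squares preserve them. ∎

### 5.4 Conclusion

Lemmas 3 and 5 verify the hypotheses of Theorem B. This gives the awfs and part (2) of Theorem A. Lemma 6 then gives part (1).

For part (3), (i) implies (ii) by part (1), and (ii) trivially implies (iii). Given $p$ as in (iii), the squares $(Lf,1)$ and $(p,1)$ exhibit $f$ as a retract of $Rf$, which has the algebra structure $\mu_f$. This gives (iv).

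Finally, suppose $(h,k):f\to g$ has a retraction $(h',k')$, and $g$ has an algebra structure $q$. Then $(u,v)\mapsto h'\varphi^q_j(hu,kv)$ is a lifting operation on $f$. By Lemma 6, (iv) implies (i). ∎

## 6. Remarks

**Constructivity.** The proof uses function sets, bounded separation, replacement, quotients and recursion on $\mathbb N$, all available in CZF. Its case distinctions concern only names, finite sets of names and elements of $2$. Every choice is finite or unique. In particular, we never decide whether a map is thin or whether a box already has a filler.

**Countable colimits.** If $\mathbb A$ is countable, so is $\mathcal J$. Group the summands in (1) by $j$. Each step is then a coequaliser between countable coproducts of the objects $M$, $D\times U_j$ and $D\times V_j$, where the sets $D$ carry trivial operations. So, as in Swan's proof, countable colimits suffice.

**Relation to Swan's construction.** In both constructions $Rf$ is the free map with a Kan filling operation on $f$. The two factorisations are therefore canonically isomorphic. Swan's description of $Kf$ by ranked terms is additional information, which he uses in his separate results on path objects. Theorem A does not need it, and we do not reprove those results.
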